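\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ham}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hH}{\hat{\mathcal{H}}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the bulk height estimate\\ for the KPZ line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{\cH^{(t)}_n, n \in \N\}$ be the KPZ line ensemble with parameter $t$. Dauvergne and Syed proved that $\cH^{(t)}_n(0)$ concentrates around $\log(t^{1-n}(n-1)!)$. We give a short proof of their theorem, which also reduces the error from $n^{3/4+\epsilon}$ to $O(n^{1/2})$ for fixed $t$. The main step is a Cameron--Martin shift. It turns Wu's Gaussian bound on the increments of the lines into a comparison between the measures $\exp(\cH^{(t)}_{i+1}(x) - \cH^{(t)}_i(x))\,dx$ and independent gamma processes.
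\end{abstract}

\section{Introduction}

The KPZ equation \cite{KPZ86}
\[
\partial_t \cH = \tfrac12 \partial_x^2 \cH + \tfrac12 (\partial_x \cH)^2 + \xi
\]
describes an interface driven by a space-time white noise $\xi$. Its narrow wedge solution at time $t$ is the first of an infinite sequence of interacting, locally Brownian curves $\cH^{(t)} = \{\cH^{(t)}_n : \R \to \R,\ n \in \N\}$, called the \textbf{KPZ$_t$ line ensemble}. Corwin and Hammond \cite{CH16} built this ensemble from O'Connell's diffusion \cite{OC12}, and Nica \cite{Nic21} identified it with the multi-layer stochastic heat equation of \cite{OW16}.

Dauvergne and Syed \cite{DS26a} located the lines of large index, and later used this to express the KPZ sheet in terms of the line ensemble \cite{DS26b}. Following their normalization, set
\[
e_n^{(t)} = \log\big(t^{1-n}(n-1)!\big) + \frac{t}{24}.
\]
The purpose of this paper is to give a simpler proof of their main result.

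\begin{thm}[Theorem 1.1 of \cite{DS26a}] \label{T:DS}
For every $t_0, \epsilon > 0$ there are $C, d > 0$ with the following property. If $n \in \N$, $t > t_0$ and $a \ge C(t n^{2\epsilon} + t^{1/4} n^{3/4 + 2\epsilon})$, then
\[
\prob\big( |\cH^{(t)}_n(0) - e_n^{(t)}| > a \big) \le 2 \exp\big(-d a n^{\epsilon} \max(1, t^{-1/4} n^{1/4})\big).
\]
\end{thm}

The argument gives a stronger bound, of which Theorem \ref{T:DS} is a direct consequence.

\begin{thm} \label{T:main}
For every $t_0 > 0$ there are $C, d > 0$ with the following property. If $n \in \N$, $t > t_0$ and $a \ge C(t \log (2n) + \sqrt{nt})$, then
\[
\prob\big( |\cH^{(t)}_n(0) - e_n^{(t)}| > a \big) \le 2 \exp\big(-d a^{3/2} t^{-1/2}\big).
\]
\end{thm}

In particular, for fixed $t$ we have $\cH^{(t)}_n(0) = e_n^{(t)} + O(\sqrt n)$ almost surely. A few more lines give the following statement, which confirms \cite[Conjecture 1.6]{DS26a}. It is not used in the proofs of the two theorems.

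\begin{prop} \label{P:gaps}
Fix $t > 0$. Almost surely, $\cH^{(t)}_{n+1}(0) - \cH^{(t)}_n(0) = \log(n/t) + O(n^{-1/4} \log n)$ as $n \to \infty$.
\end{prop}

\subsection{Earlier work and a proof sketch}

To our knowledge, the only earlier proof of Theorem \ref{T:DS} is the original one. It has three stages. First, Gaussian integration by parts for a discretized ensemble gives the identity
\begin{equation} \label{E:DS-identity}
\E \exp\big(\cH^{(t)}_{i+1}(0) - \cH^{(t)}_i(0)\big) = i/t.
\end{equation}
Second, finitely many lines above a parabola are shown to stay near a solution of the Toda lattice, using a partition function bound and an induction over scales of the line index. Third, monotone couplings compare the KPZ line ensemble with these finite systems. This produces recursive inequalities between upper and lower tails, which are then iterated.

We replace all three stages by one inequality, Theorem \ref{T:gamma}, and one application of it. Translate the top $i$ lines downwards by a common function. Only one interaction term changes, namely the one between lines $i$ and $i+1$. The Cameron--Martin formula therefore expresses the Laplace transform of the measure $\exp(\cH^{(t)}_{i+1} - \cH^{(t)}_i)\,dx$ as a Laplace transform of increments. By work of Wu \cite{Wu24}, the latter obeys a Gaussian bound, and the quadratic term in this bound cancels the quadratic term in the Cameron--Martin density exactly. What remains is the Laplace transform of a gamma process of intensity $i/t$.

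As a result, the average of the $i$th exponentiated gap over an interval of length $\ell$ has relative variance at most $t/(i\ell)$. Passing from this average to the value of the gap at a point costs a Brownian error, of variance $O(\ell)$. For large $i$ the two errors balance at $\ell = \sqrt{t/i}$, and summing over $i < n$ gives $\sqrt{nt}$. The same computation handles both tails.

The idea that the parabola determines the interaction between neighbouring lines is due to \cite{DS26a}. Their integration by parts formula is an infinitesimal form of our shift, and their Lemma 4.1 uses a Cameron--Martin shift to remove the parabola from a finite system. Translating a field by a deterministic profile in order to bound exponential moments is a classical device in statistical mechanics, see e.g.\ \cite{FSS76, MS77}. The log-concavity behind the Gaussian bound was discovered by Wu; for a different use of log-concavity to bound line heights, see \cite{HY26}.

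We use no result proved in \cite{DS26a}. Besides the basic properties of the ensemble, we rely on the same two sources as that paper: the tail bounds of Corwin and Ghosal for the top line, and \cite{Wu24}. From \cite{Wu24}, Dauvergne and Syed take a modulus of continuity. We take instead the comparison inequality from which Wu derives it.

\subsubsection*{Conventions throughout the paper}

We drop the superscript $(t)$. For a sequence of functions $h = (h_i)$, let $\Delta_i h = h_{i+1} - h_i$. A step function is a finite linear combination of indicators of bounded intervals. For step functions $f = (f_1, \dots, f_N)$ and continuous functions $h_i$, write
\[
\int f \cdot dh = \sum_{i=1}^N \int f_i \, dh_i, \qquad \|f\|^2 = \sum_{i=1}^N \int f_i(x)^2 \, dx.
\]
The first expression is a finite linear combination of increments of $h$, so no stochastic integration is involved. The constant $d > 0$ may change from line to line.

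\section{Preliminaries}

\subsection{The KPZ line ensemble and its Gibbs property}

As in \cite{DS26a}, we normalize $\cH$ to have the $\Ham$-Brownian Gibbs property with $\Ham(x) = e^x$ for every pair of neighbouring lines. We need three of its basic properties \cite{CH16, Nic21}.

First, $\cH_1$ is distributed as the narrow wedge solution of the KPZ equation at time $t$. Second, the centered ensemble
\[
\hH_n(x) = \cH_n(x) + \frac{x^2}{2t} - e_n
\]
is stationary in $x$. Since $e_{i+1} - e_i = \log(i/t)$, its gaps are
\[
G_i := \Delta_i \hH = \Delta_i \cH - \log(i/t).
\]
Third, we have the following case of the Gibbs property. Fix $N \in \N$ and $T > 0$, and condition on the values of $\cH$ outside $\{1, \dots, N\} \times (-T, T)$. Let $\prob_\free$ be the law of independent standard Brownian bridges $B_1, \dots, B_N$ on $[-T, T]$ with $B_i(\pm T) = \cH_i(\pm T)$. Then the conditional law of $(\cH_1, \dots, \cH_N)$ on $[-T, T]$ has density $W/\E_\free W$ with respect to $\prob_\free$, where
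\begin{equation} \label{E:W}
W(h) = \exp\Big( - \sum_{i=1}^N \int_{-T}^T e^{\Delta_i h(x)} \, dx \Big), \qquad h_{N+1} := \cH_{N+1}.
\end{equation}

\subsection{Key inputs}

The first input is a weak form of the known tail bounds for the KPZ equation.

\begin{lemma}[Theorem 1.1 of \cite{CG20a}, Theorem 1.11 of \cite{CG20b}] \label{L:top}
For every $t_0 > 0$ there is $d > 0$ such that for all $t > t_0$ and $a > 0$,
\[
\prob\big( |\cH_1(0) + t/24| > a \big) \le 2 \exp\big(-d a^{3/2} t^{-1/2}\big).
\]
\end{lemma}

The second input concerns increments only. It comes from two results of Wu.

\begin{itemize}
\item[(a)] \cite[Proposition 3.4 and the proof of Corollary 1.4]{Wu24}. The ensemble $\cH$ belongs to Wu's class $\mathbf{LC}$. Thus it is a limit in distribution, uniformly on compact sets, of ensembles with laws $\mu \propto e^{-V} \gamma$. Here $\gamma$ is the law of finitely many independent standard Brownian motions or bridges plus a deterministic function, and $V$ is a convex functional. (The class is preserved by Brownian scaling and by adding affine functions to the lines, so the normalization of $\cH$ does not matter.)
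\item[(b)] \cite[Proposition 2.9]{Wu24}, a form of Harg\'e's inequality \cite{Har04}. For these measures $\mu, \gamma$ and any convex function $\Psi$ of finitely many values of $h$, we have $\E_\mu \Psi(h - \E_\mu h) \le \E_\gamma \Psi(h - \E_\gamma h)$.
\end{itemize}

\begin{lemma} \label{L:gauss}
For step functions $f = (f_1, \dots, f_N)$, the variable $S = \int f \cdot d\cH$ satisfies
\[
S - \E S = \int f \cdot d\hH, \qquad \E e^{S - \E S} \le e^{\|f\|^2/2}.
\]
\end{lemma}

\begin{proof}
Let $S_r$ be the same functional of the $r$th approximating ensemble in (a), so that $S_r \to S$ in distribution. Under $\gamma$, the functional $\int f \cdot dh$ is Gaussian with variance at most $\|f\|^2$. Hence (b) gives $\E e^{\pm(S_r - \E S_r)} \le e^{\|f\|^2/2}$. As $S_r$ is tight, the means $\E S_r$ are bounded and $S_r$ is uniformly integrable. So $\E S_r \to \E S$, and Fatou's lemma gives the inequality. Finally, $\int f \cdot d\hH$ differs from $S$ by a constant, and has mean zero because the integrable increments of a stationary process have mean zero.
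\end{proof}

\section{Laplace transforms of gaps in the KPZ line ensemble}

In this section we prove our main inequality. Its right-hand side is what the left-hand side would equal if the $\hH_i$ were Brownian motions and the measures $e^{\Delta_i \cH} dx$ were gamma processes of intensity $i/t$, all independent.

\begin{thm} \label{T:gamma}
Let $f = (f_1, \dots, f_N)$ and $u_1, \dots, u_N$ be step functions with $u_i > -1$. Then
\[
\E \exp\Big( \int f \cdot d\hH - \sum_{i=1}^N \int u_i \, e^{\Delta_i \cH} \, dx \Big)
\le \exp\Big( \frac{\|f\|^2}{2} - \sum_{i=1}^N \frac{i}{t} \int \log(1 + u_i) \, dx \Big).
\]
\end{thm}

\begin{proof}
Write $u_i = e^{v_i} - 1$. A step function is an almost everywhere limit of uniformly bounded, continuous, piecewise linear functions with a common compact support. By Fatou's lemma, it is therefore enough to prove the inequality when the $v_i$ are continuous, piecewise linear and compactly supported. Choose $T$ so that all $f_i, v_i$ are supported in $(-T, T)$, and define
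\[
\phi_i = -(v_i + \dots + v_N), \qquad \phi = (\phi_1, \dots, \phi_N), \qquad \phi_{N+1} = 0.
\]
Then $\Delta_i \phi = v_i$, so the weight \eqref{E:W} satisfies
\[
W(h + \phi) = W(h) \exp\Big( - \sum_{i=1}^N \int u_i \, e^{\Delta_i h} \, dx \Big).
\]
Since $\phi(\pm T) = 0$, the Cameron--Martin formula says that for every measurable $F \ge 0$,
\[
\E_\free F(B + \phi) = \E_\free \Big[ F(B) \exp\Big( \int \phi' \cdot dB - \frac{\|\phi'\|^2}{2} \Big) \Big].
\]
Take $F(h) = W(h) \exp(\int f \cdot dh)$, divide by $\E_\free W$, and average over the boundary data. By the Gibbs property and the identity $\int f \cdot d\phi + \frac12 \|\phi'\|^2 = \frac12\|f + \phi'\|^2 - \frac12\|f\|^2$, we get
\begin{equation} \label{E:shift}
\E \exp\Big( \int f \cdot d\cH - \sum_{i=1}^N \int u_i \, e^{\Delta_i \cH} \, dx \Big)
= e^{\|f\|^2/2 - \|f + \phi'\|^2/2} \; \E \exp\Big( \int (f + \phi') \cdot d\cH \Big).
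\end{equation}
Lemma \ref{L:gauss}, applied to the step functions $f + \phi'$, bounds the right-hand side by
\[
\exp\Big( \frac{\|f\|^2}{2} + \E \int f \cdot d\cH + \E \int \phi' \cdot d\cH \Big).
\]
Moving the middle term to the left-hand side of \eqref{E:shift} replaces $\int f \cdot d\cH$ with $\int f \cdot d\hH$. In the last term only the parabola contributes:
\[
\E \int \phi' \cdot d\cH = - \sum_{i=1}^N \int \phi_i'(x) \, \frac{x}{t} \, dx = \frac1t \sum_{i=1}^N \int \phi_i \, dx = - \sum_{i=1}^N \frac{i}{t} \int v_i \, dx. \qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{T:gamma} gives $\E \exp(-s \int_0^1 e^{\Delta_i \cH} dx) \le (1 + s)^{-i/t}$ for all $s > -1$. The two sides agree at $s = 0$, hence so do their derivatives. By stationarity this recovers \eqref{E:DS-identity}, which we will not need.
\end{remark}

We will use Theorem \ref{T:gamma} through the following consequence.

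\begin{cor} \label{C:blocks}
Let $(I_{ij})$ be a finite family of bounded intervals such that $I_{ij} \cap I_{ij'} = \emptyset$ for $j \ne j'$ and $k_{ij} := i |I_{ij}|/t > 1$. Let $Y_{ij} = |I_{ij}|^{-1} \int_{I_{ij}} e^{G_i} dx$. Then for $\sigma \in \{-1, 1\}$ and any step functions $f$,
\[
\E \Big[ e^{\int f \cdot d\hH} \prod_{i, j} Y_{ij}^\sigma \Big] \le \exp\Big( \frac{\|f\|^2}{2} + \sum_{i,j} \frac{1}{k_{ij} - 1} \Big).
\]
\end{cor}

\begin{proof}
We have $\int_{I_{ij}} e^{\Delta_i \cH} dx = k_{ij} Y_{ij}$. So for constants $u_{ij} > -1$, Theorem \ref{T:gamma} with $u_i = \sum_j u_{ij} \one_{I_{ij}}$ reads
\[
\E \Big[ e^{\int f \cdot d\hH} \prod_{i, j} e^{-u_{ij} k_{ij} Y_{ij}} \Big] \le e^{\|f\|^2/2} \prod_{i,j} (1 + u_{ij})^{-k_{ij}}.
\]
For $\sigma = -1$, integrate over each $u_{ij} \in (0, \infty)$ and use
\[
\int_0^\infty k e^{-ukY} du = \frac1Y, \qquad \int_0^\infty k (1 + u)^{-k} du = 1 + \frac{1}{k-1} \le e^{1/(k-1)}.
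\]
For $\sigma = 1$, set $u_{ij} = -1/k_{ij}$ and use
\[
Y \le e^{Y - 1}, \qquad e^{-1}\Big(1 - \frac1k\Big)^{-k} = e^{-1} \Big(1 + \frac{1}{k-1}\Big)^k \le e^{1/(k-1)}. \qedhere
\]
\end{proof}

\section{Bounding the KPZ line ensemble}

It remains to pass from averages of the gaps to their values at $0$. To bound an $m$th exponential moment, we use $m$ disjoint intervals for each gap.

\begin{prop} \label{P:moment}
For all $t > 0$, $n, m \in \N$ and $\sigma \in \{-1, 1\}$,
\[
\log \E \exp\big( \sigma m (\hH_n(0) - \hH_1(0)) \big) \le m^3 (2t + \sqrt t) + m \big( t \log(en) + 3 \sqrt{nt} \big).
\]
\end{prop}

\begin{proof}
We may assume $n \ge 2$. For $1 \le i < n$ and $0 \le j < m$, let
\[
\ell_i = \frac{2t}{i} + \sqrt{\frac ti}, \qquad I_{ij} = [j \ell_1, \, j \ell_1 + \ell_i).
\]
These intervals are disjoint in $j$ and decreasing in $i$. In the notation of Corollary \ref{C:blocks}, we have $k_{ij} = 2 + \sqrt{i/t}$, and so $1/(k_{ij} - 1) \le \sqrt{t/i}$.

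Let $U_{ij}$ be uniform on $I_{ij}$, independent of each other and of $\cH$, and let $\E_U$ denote the average over these points only. Since $Y_{ij} = \E_U e^{G_i(U_{ij})}$, we have
\[
1 \le Y_{ij}^\sigma \; \E_U e^{-\sigma G_i(U_{ij})}.
\]
This is an equality for $\sigma = -1$, and is Jensen's inequality for $\sigma = 1$. Multiplying by $e^{\sigma G_i(0)}$ and taking the product over $i, j$ gives
\begin{equation} \label{E:pointwise}
\exp\Big( \sigma m \sum_i G_i(0) \Big) \le \E_U \exp\Big( -\sigma \sum_{i,j} \big(G_i(U_{ij}) - G_i(0)\big) \Big) \prod_{i,j} Y_{ij}^\sigma.
\end{equation}
On the left, $\sum_i G_i(0) = \hH_n(0) - \hH_1(0)$. On the right, summation by parts in $i$ shows that the exponent equals $\int f \cdot d\hH$, where $f = (f_1, \dots, f_n)$ is given by
\[
f_i = \sigma(g_i - g_{i-1}), \qquad g_i = \sum_{j} \one_{[0, U_{ij})} \quad (1 \le i < n), \qquad g_0 = g_n = 0.
\]
The functions $f_1$ and $f_n$ are bounded by $m$ in absolute value and vanish outside $[0, m\ell_1]$. For $1 < i < n$, the points $U_{ij}$ and $U_{i-1, j}$ both lie in $I_{i-1, j}$. Hence $|f_i| \le 1$, and $f_i$ vanishes outside the set $\bigcup_j I_{i-1, j}$, which has measure $m \ell_{i-1}$. So for every choice of the points $U_{ij}$,
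\[
\frac{\|f\|^2}{2} \le m^3 \ell_1 + \frac m2 \sum_{i < n} \ell_i.
\]
Now take expectations in \eqref{E:pointwise}, exchange $\E$ and $\E_U$, and apply Corollary \ref{C:blocks} with the $U_{ij}$ fixed. The logarithm in the statement is then at most
\[
m^3 \ell_1 + m \sum_{i < n} \Big( \frac{\ell_i}{2} + \sqrt{\frac ti} \, \Big)
= m^3 (2t + \sqrt t) + m \sum_{i<n} \Big( \frac ti + \frac32 \sqrt{\frac ti} \, \Big).
\]
To finish, use $\sum_{i<n} i^{-1} \le \log (en)$ and $\sum_{i<n} i^{-1/2} \le 2 \sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $K = 2 + t_0^{-1/2}$, so that $2t + \sqrt t \le Kt$, and let $m = \lfloor \sqrt{a/(8Kt)} \rfloor$. If $C$ is large enough in terms of $t_0$, the lower bound on $a$ ensures that
\[
m \ge 1, \qquad t \log(en) + 3 \sqrt{nt} \le a/8.
\]
The bound in Proposition \ref{P:moment} is then at most $ma/4$. By Markov's inequality,
\[
\prob\big( |\hH_n(0) - \hH_1(0)| > a/2 \big) \le 2 e^{-ma/4} \le 2 \exp\big(-d a^{3/2} t^{-1/2}\big).
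\]
Next, $\hH_1(0) = (\cH_1(0) + t/24) - t/12$ and $t/12 \le a/4$. So Lemma \ref{L:top} gives a bound of the same form for $\prob(|\hH_1(0)| > a/2)$. Add the two bounds, and use $\min(1, 4e^{-x}) \le 2e^{-x/2}$ to restore the prefactor $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:DS}]
Let $M = \max(1, t^{-1/4} n^{1/4})$. The hypothesis on $a$ implies $a \ge C t M^3 n^{2\epsilon}$. We have $\sqrt{nt} \le t M^2$, and $n^{-2\epsilon} \log (2n)$ is bounded in terms of $\epsilon$. Hence Theorem \ref{T:main} applies once $C \ge 1$ is large enough in terms of $t_0$ and $\epsilon$. Its conclusion suffices, because $a^{3/2} t^{-1/2} = a \sqrt{a/t} \ge a M n^\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gaps}]
For $n \ge t$, set $m = \lfloor (n/t)^{1/4} \rfloor$ and $\ell = (m+1)t/n$. Apply \eqref{E:pointwise} to the single gap $i = n$, with the intervals $I_{nj} = [j\ell, (j+1)\ell)$ for $0 \le j < m$. Now $k_{nj} = m + 1$, and the only nonzero components of $f$ are $f_n = -f_{n+1} = \sigma \sum_j \one_{[0, U_{nj})}$. Thus $\|f\|^2/2 \le m^3 \ell \le 2$, and Corollary \ref{C:blocks} gives $\E e^{\pm m G_n(0)} \le e^3$. Therefore $\prob(|G_n(0)| > 2 m^{-1} \log n) \le 2e^3 n^{-2}$, and the Borel--Cantelli lemma completes the proof.
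\end{proof}

\end{document}
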